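# Einsteinian Strengths of $f(\mathrm{Riemann})$ Gravity Theories: the Lovelock Equations Are the Strongest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Einsteinian strengths $S_E(d)$ and the numbers of dynamical degrees of freedom $N_{DF}(d)$ of metric theories with Lagrangian $f(\mathrm{Riem})=\chi R+\dots$ in $d\ge4$ dimensions. In the first part $f$ is an arbitrary analytic function and the equations contain a given source. We prove that at weak curvature the Lovelock theories have $N_{DF}=d(d-3)$, whereas every other theory has solutions with $N_{DF}\ge d(d-3)+2$. No nondegeneracy of the higher-curvature terms is assumed.

In the second part we prove the same gap in vacuum for wide classes of polynomial Lagrangians. They include all those whose lowest non-Lovelock term is quadratic or cubic, or is of any degree and built from the Ricci tensor alone or the Weyl tensor alone.

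## I. Introduction

Einstein [1] proposed to compare field equations by the freedom they leave in the Taylor series of a solution. A function of $d$ variables has ${d\brack n}=\binom{n+d-1}{n}$ coefficients of order $n$. Let $Z_n(d)$ be the number of such coefficients of the field that remain free after the equations and the coordinate freedom are taken into account. For large $n$,

$$Z_n(d)\asymp {d\brack n}\frac{S_E(d)}{n}\asymp N_{DF}(d){d-1\brack n},\qquad S_E=(d-1)N_{DF}. \tag{1}$$

Here $N_{DF}$ is the number of free functions of $d-1$ variables [2], two for each propagating mode. The smaller these numbers are, the stronger the system is.

Garecki [3] evaluated them for quadratic Lagrangians. Among the purely metric theories he found:

- $N_{DF}=2d(d-2)$ in general;
- $N_{DF}=2[(d-1)^2-2]$ for the Bach–Weyl–Einstein theory;
- $N_{DF}=(d-1)(d-2)$ for $\chi R+c_0R^2$;
- $N_{DF}=d(d-3)$ for the Einstein–Gauss–Bonnet theory, which is therefore the strongest.

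We remove the restriction to quadratic Lagrangians and consider

$$L_g=f(\mathrm{Riem})=\chi R+\varphi_2+\varphi_3+\dots,\qquad \chi\neq0 . \tag{2}$$

The function $f$ is analytic near zero on the space $\mathcal R$ of curvature tensors and invariant under $O(1,d-1)$. The term $\varphi_j$ is homogeneous of degree $j$. The field equations are

$$\mathcal E^{ab}(g):=\frac{\delta(\sqrt{|g|}\,f)}{\delta g_{ab}}=\mathcal T^{ab}, \tag{3}$$

where the energy-momentum density $\mathcal T^{ab}$ is given. We call $f$ a *Lovelock Lagrangian* if every $\varphi_j$ has equations of at most second order; by [4], $\mathcal E$ is then a combination of Lovelock tensors. Otherwise $\varphi=\varphi_k$ denotes the lowest term with equations of higher order.

Lovelock's theorem does not tell us which theory is the strongest. When the higher-derivative terms are degenerate, hidden constraints can remove the additional data, as happens in degenerate scalar-tensor theories. The closest earlier results are the following.

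- Deruelle et al. [5] gave the Hamiltonian formulation of $f(\mathrm{Riemann})$ theories, with the count for the nondegenerate case.
- Crisostomi et al. [6] studied degenerate theories in $d=4$ with kinetic matrix of rank zero or one, and left higher ranks open.
- Pastor-Marcos [7] determined when the four-dimensional equations are of fourth order on Bianchi I metrics. As he notes, this does not by itself count the modes that survive the constraints.
- Einstein's count has been made precise for involutive systems [8,9] and for linear systems with constant coefficients [10].

We shall use the following recent theorem of A. and J. Navarro [11, Theorem A].

*In any dimension and signature, a symmetric divergence-free two-tensor that is natural under all local diffeomorphisms and of order at most three in the metric is a linear combination of Lovelock tensors.*

Section II treats the equations with a source and Section III the vacuum equations. Our main conclusions are:

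1. With a source, the Lovelock theories are the only strongest theories of the form (2), in every dimension $d\ge4$. Every other theory needs at least two more free functions.
2. In vacuum the same holds for all Lagrangians through cubic order, and for several classes of arbitrary degree.

## II. Strengths and Dynamical Degrees of Freedom of $f(\mathrm{Riemann})$ Theories in $d\ge4$ Dimensions

### A. Definitions and the main result

Put $M=d(d+1)/2$. Consider a linear system $Ph=0$ for $M$ unknowns, with coefficients in the fraction field $K$ of a ring of convergent or formal power series. Let $\mathcal D=K[\partial_0,\dots,\partial_{d-1}]$, and let $\mathcal M(P)$ be the quotient of $\mathcal D^M$ by the rows of $P$. Let $\omega_P(n)$ be the dimension of the image in $\mathcal M(P)$ of the operators of order $\le n$.

These numbers are determined by the ranks of countably many matrices, so they do not change when $K$ is enlarged. We call a point *generic* if these matrices have their generic ranks there. At such a point $\omega_P(n)$ counts the free Taylor coefficients of $h$ of order $\le n$.

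We use standard facts about $\omega_P$ [12]. It is a polynomial for large $n$, of degree less than $d$ exactly when the rows of $P$ have rank $M$. In that case

$$\omega_P(n)=\nu(P)\,\frac{n^{d-1}}{(d-1)!}+O(n^{d-2}),$$

and otherwise we put $\nu(P)=\infty$. The number $\nu$ is additive in exact sequences of modules.

Now let $P$ be the linearization of $\mathcal E$ at a solution $g$ of (3). Put $(\operatorname{div}e)^b=\partial_ae^{ab}+\Gamma^b_{ac}e^{ac}$. Linearizing the Bianchi identity gives

$$(\operatorname{div}Ph)^b=-\mathcal T^{ac}\,\delta\Gamma^b_{ac}(h). \tag{4}$$

Define $\Theta^b h=\tau^{ac}\delta\Gamma^b_{ac}(h)$, where $\tau=\mathcal T$ if $\mathcal T\not\equiv0$ and $\tau=g^{-1}$ in vacuum. We set

$$N_{DF}(g)=\nu(P,\Theta)-2d. \tag{5}$$

In vacuum $\Theta h=0$ is the de Donder gauge. Each linear solution is uniquely the sum of a solution in this gauge and a Lie derivative along a vector field with zero Cauchy data. So (5) is the number obtained by subtracting $d{d\brack n+1}$ coefficients for the coordinate freedom, as in [1,3].

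With a source, $\Theta h=0$ follows from (4). The source thus fixes the coordinates, as in DeTurck's treatment of the prescribed Ricci equation [13]. The total number of free functions is then $N_{DF}+2d$, and we subtract the same $2d$ in every theory.

Let $t=x^0$ and let $i,j$ be spatial indices. We call $g$ *regular* if, for some choice of $t$, the square system

$$Q=(P^{ij},\Theta^b)$$

has $\nu(Q)<\infty$. Lemma 2 will show that at a regular solution the linear count is also the count for the nonlinear equations.

For a covector $\xi$ and a symmetric tensor $u$ put

$$[\xi,u]_{abcd}=\xi_a\xi_cu_{bd}+\xi_b\xi_du_{ac}-\xi_a\xi_du_{bc}-\xi_b\xi_cu_{ad}.$$

The linearized curvature of $h$ is $X(h)=-\frac12[\partial,h]$. The tensors $[\xi,u]$ span $\mathcal R$. They vanish when $u=\xi\odot w$, where $(\xi\odot w)_{ab}=\xi_aw_b+\xi_bw_a$.

The fourth-order part of the equations of $\varphi$ at curvature $X$ has the symbol

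$$H_X(\xi;u)=D^2\varphi(X)\big([\xi,u],[\xi,u]\big). \tag{6}$$

For a unit timelike $\xi$ we may regard $u$ as a spatial matrix. Spatial matrices carry the DeWitt form

$$\langle u,u\rangle=\operatorname{tr}u^2-(\operatorname{tr}u)^2,$$

which has Lorentzian signature. The *kinetic matrix* $A_X(\xi)$ is the self-adjoint operator with $H_X(\xi;u)=\langle A_Xu,u\rangle$. Let $r$ be its maximal rank.

***Proposition 1.*** *Let $d\ge4$ and let $f$ be as in (2).*

*(i) If $f$ is a Lovelock Lagrangian, every solution whose curvature is sufficiently small in some orthonormal frame is regular. With or without a source it has*

$$N_{DF}=d(d-3),\qquad S_E=d(d-1)(d-3).$$

*(ii) If $f$ is not a Lovelock Lagrangian, then (3) has regular analytic solutions, with arbitrarily small curvature and source, for which*

$$N_{DF}\ge d(d-3)+2\max(1,r-2).$$

The proof has two ingredients. The first is that the count cannot increase in a scaling limit. The second is that $A_X$ cannot be nilpotent for all $X$.

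### B. Lemmas on counting

***Lemma 1.*** *(a) $\nu(P,\Theta)\ge\nu(Q)-d$.*

*(b) Let $Q_\varepsilon$ be a square system with coefficients in $K[[\varepsilon]]$ and with $\nu(Q_0)<\infty$. Then $\nu(Q_0)\le\nu(Q_\varepsilon)<\infty$ over $K((\varepsilon))$. If the coefficients are analytic in $(x,\varepsilon)$, this also holds for all but countably many small real $\varepsilon$.*

*(c) Let the coefficients of a square system $Q$ depend only on $t$. Suppose that deleting the spatial derivatives leaves an ordinary system of finite total order $\mu$. Then $\mu\le\nu(Q)<\infty$.*

*Proof.* (a) The module $\mathcal M(P,\Theta)$ is the quotient of $\mathcal M(Q)$ by the submodule generated by the $d$ rows $P^{0a}$. In $\mathcal M(Q)$, the identity (4) expresses $\partial_tP^{0a}$ through the $P^{0b}$ and their spatial derivatives. So this submodule has $\nu\le d$.

(b) Choose derivatives $b_1,\dots,b_p$ of the unknowns, of order $\le n$, that are independent in $\mathcal M(Q_0)$. Suppose $\sum c_ib_i=YQ_\varepsilon$, where the scalars $c_i$ and the row operator $Y$ are not all zero. Multiply by a power of $\varepsilon$ so that they are regular at $\varepsilon=0$ and do not all vanish there.

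Setting $\varepsilon=0$ gives first $c_i(0)=0$ and then $Y(0)Q_0=0$. The rows of $Q_0$ are independent, so $Y(0)=0$, a contradiction. Hence the rows of $Q_\varepsilon$ are independent and $\omega_{Q_\varepsilon}(n)\ge\omega_{Q_0}(n)$. In the analytic case, each of the countably many ranks involved drops only on a discrete set of $\varepsilon$.

(c) The substitution $\partial_i\to\varepsilon\partial_i$ is an automorphism that preserves orders. Apply (b). **QED**

We shall also use an elementary fact.

**(F)** If $w$ is rational in $\xi$ and $\xi\odot w$ is polynomial, then $w$ is polynomial.

Indeed, the diagonal entries allow $w_a$ only a pole at $\xi_a=0$, and the off-diagonal entries exclude it.

Write $\mathfrak m^j$ for the formal series that are $O(|x|^j)$.

***Lemma 2.*** *Let $g$ be regular and let the origin be generic.*

*(a) There is $c\ge0$ with the following property. Every $e\in\mathfrak m^{j+c}$, which in vacuum must also satisfy $\operatorname{div}e=0$, equals $Ph$ for some $h\in\mathfrak m^j$.*

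*(b) Let $n\ge s=c+9$, and let $g'\equiv g \bmod\mathfrak m^s$ be a formal solution of (3). Consider the formal solutions that agree with $g'$ below order $n$. Their coefficients of order $n$ fill an affine space of dimension $\omega_P(n)-\omega_P(n-1)$.*

*Proof.* (a) We first find the relations among the rows of $P$. With a source, $\nu(P)=\nu(P,\Theta)\le\nu(Q)<\infty$, so there are none.

In vacuum the $M-d$ rows $P^{ij}$ are independent. So every relation has a nonzero multiple in $\mathcal D^d\operatorname{div}$. By (F), the graded module of $\mathcal D^M/\mathcal D^d\operatorname{div}$ has no torsion, and hence neither has the module itself. Thus every relation follows from the Bianchi identities.

Any two good filtrations of a module differ by a bounded shift [12]. So there is $c$ such that every operator $YP$ of order $<j$ can be written with $Y$ of order $<j+c$. At a generic point, this statement and the description of the relations also hold for the values of the operators at that point.

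Define a linear functional on these values to be zero on operators of order $<j$ and to be $(Ye)(0)$ on $YP$. The preceding facts make it well defined. Any extension of it to all operators gives the Taylor coefficients of the required $h$.

(b) Let $\tilde g\equiv g\bmod\mathfrak m^s$ and $h\in\mathfrak m^j$ with $j\ge s$. Since $\mathcal E$ has order at most four,

$$\mathcal E(\tilde g+h)-\mathcal E(\tilde g)-Ph\in\mathfrak m^{j+s-8}=\mathfrak m^{j+c+1}. \tag{7}$$

Suppose the error $e=\mathcal E(\tilde g)-\mathcal T$ lies in $\mathfrak m^{j+c}$. With a source, put $e'=0$. In vacuum, the Bianchi identity of $\tilde g$ gives $\operatorname{div}e\in\mathfrak m^{j+c+s-1}$. We can then solve $\operatorname{div}e'=\operatorname{div}e$ order by order, with $e'\in\mathfrak m^{j+c+s}$.

By (a), $e-e'=Ph$ with $h\in\mathfrak m^j$. By (7), the error of $\tilde g-h$ lies in $\mathfrak m^{j+c+1}$. Iterating, we correct $\tilde g$ within $\mathfrak m^j$ to an exact formal solution.

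If $\kappa\in\mathfrak m^n$ solves $P\kappa=0$, then (7) shows that $g'+\kappa$ can be corrected within $\mathfrak m^{n+1}$. Conversely, let $g'+\kappa$ be a solution with $\kappa\in\mathfrak m^n$. By (7) and (a), $P\kappa=P\kappa'$ for some $\kappa'\in\mathfrak m^{n+1}$. So $\kappa-\kappa'$ is a linear solution with the same terms of order $n$. **QED**

### C. The kinetic matrix

Let $\mathcal W\subset\mathcal R$ be the space of Weyl tensors, and let $G_{ab}(X)$ be the Einstein tensor of $X$. For unit timelike $\xi$ and spatial $u$, the tensor $G([\xi,u])$ is spatial and equals $(\operatorname{tr}u)\mathbf 1-u$.

***Lemma 3.*** *Let $\mathcal U$ be $\mathcal R$ or $\mathcal W$. Suppose that $H_X$ does not vanish for all $X\in\mathcal U$, but that $A_X(\xi)$ is nilpotent for all $X\in\mathcal U$ and all timelike $\xi$. Then*

$$H_X(\xi;u)=\ell(u)\,m(u),\qquad \ell(u)=v^av^b\,G_{ab}([\xi,u]).$$

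*Here $\ell$ and $m$ are linear in $u$ and polynomial in $(X,\xi)$. The form $\ell$ is null for the DeWitt form and orthogonal to $m$. The vector $v=v(X)$ is a nonzero polynomial function, equivariant under the connected Lorentz group.*

*Proof. Step 1: a null factor.* Fix $(X,\xi)$ with $A\ne0$. The image of the last nonzero power of $A$ is totally null. It is therefore spanned by one null vector $l$, and $Al=0$.

On the Euclidean space $l^\perp/l$ the operator $A$ is self-adjoint and nilpotent, hence zero. So $H$ vanishes on $l^\perp$, and $H=\ell m$ with $\ell=\langle l,\cdot\rangle$. Moreover $\langle\ell,m\rangle=\operatorname{tr}A=0$.

Thus $m$ is spacelike or a multiple of $\ell$, and the null factor is unique up to scale. It depends rationally on $(X,\xi)$, because either $\langle Au,Au\rangle=\frac14\langle m,m\rangle\ell(u)^2$ is nonzero or $H$ is a multiple of $\ell^2$. Normalize $\ell$ to have coprime polynomial coefficients. By Gauss's lemma, $m$ is then polynomial.

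*Step 2: the degree in $\xi$.* Since $H$ is unchanged by $u\to u+\xi\odot w$, so are both of its factors. Each factor thus has the form $p^{ab}(\xi)u_{ab}$ with $p^{ab}\xi_b=0$.

Such a $p$ vanishes if its degree in $\xi$ is zero or one. In degree one its coefficient tensor would be symmetric in one pair of indices and antisymmetric in an overlapping pair.

Since $H$ is homogeneous of degree four in $\xi$, both factors have degree two. By the usual correspondence between such tensors and curvature tensors, the factor $\ell$ has $p^{ab}=\Lambda^{acbd}\xi_c\xi_d$, where $\Lambda(X)$ is an algebraic curvature tensor.

*Step 3: null covectors.* The condition that $\ell$ be null reads

$$(d-2)\,p^{ab}p_{ab}=(p^a{}_a)^2 .$$

This is a polynomial identity, so it also holds for real null $\xi$. There both sides depend only on the restriction of $p$ to the $(d-2)$-dimensional Euclidean screen $\xi^\perp/\xi$. By the equality case of the Cauchy–Schwarz inequality, this restriction is a multiple of the identity.

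Hence $\Lambda$ annihilates every $[\xi,u]$ with $\xi$ null and $u$ trace-free on the screen. These are the Weyl tensors of type N, and they span the irreducible representation $\mathcal W$. Therefore $\ell(u)=a^{ab}G_{ab}([\xi,u])$ for a symmetric tensor $a(X)$.

*Step 4: rank one.* Now $\ell$ is null exactly when the spatial projection of $a$ is null. In covariant form this says

$$\xi^2\big(\operatorname{tr}a^2-(\operatorname{tr}a)^2\big)-2a^2(\xi,\xi)+2(\operatorname{tr}a)\,a(\xi,\xi)=0$$

for all $\xi$. The trace of this quadratic form gives $\operatorname{tr}a^2=(\operatorname{tr}a)^2$, and then $a^2=(\operatorname{tr}a)\,a$.

If $\operatorname{tr}a\ne0$, then $a/\operatorname{tr}a$ is a projector of trace one. If $\operatorname{tr}a=0$, the image of $a$ is totally null. In both cases $a$ has rank at most one.

The entries of $a$ are coprime, so $a=\pm v\otimes v$ with $v$ polynomial. We absorb the sign into $m$. The normalized factor $\ell$ is unique up to a constant, and the connected Lorentz group has no nontrivial characters. Hence $v$ is equivariant. **QED**

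***Lemma 4.*** *If $f$ is not a Lovelock Lagrangian, then $A_X(\xi)$ is not nilpotent for generic $X\in\mathcal R$.*

*Proof.* If $H\equiv0$, the equations of $\varphi$ have order at most three. By [11] they then have order at most two, contrary to the definition of $\varphi$. So $H\not\equiv0$. Suppose that $A$ is always nilpotent, and apply Lemma 3 with $\mathcal U=\mathcal R$.

*Step 1: the direction of $\ell$ is constant on each plane $X+[\xi,\cdot]$.* (Constant null directions of polynomial Hessians also appear in work on the Lorentzian Hessian conjecture [14]. The present argument is self-contained.)

Fix generic $(X,\xi)$ and put $F(u)=\varphi(X+[\xi,u])$. Near $u=0$ the Hessian of $F$ is $\ell m$ and has constant rank. Let $\Sigma=\ker\ell$ and $T=D^3F$. For $y,z\in\Sigma$ and any $w$,

$$2T(w,y,z)=(\partial_w\ell)(y)\,m(z)+(\partial_w\ell)(z)\,m(y). \tag{8}$$

We claim that $\partial_w\ell$ vanishes on $\Sigma$ whenever $w\in\Sigma$.

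Suppose the rank is one, so that $m=\gamma\ell$ with $\gamma\neq0$. For $w,y\in\Sigma$ and any $z$, (8) gives $T(z,w,y)=0$. But $T(w,y,z)=\gamma\,(\partial_w\ell)(y)\,\ell(z)$, which proves the claim.

Suppose the rank is two, so that $m|_\Sigma\ne0$. We have $m(l)=0$, and $(\partial_w\ell)(l)=0$ because $\ell$ stays null. So (8) gives $T(\cdot,l,\Sigma)=0$.

Let $\Box$ be the wave operator of the DeWitt form. Then $\Box F=\operatorname{tr}A=0$, and therefore

$$0=\Box\operatorname{tr}A^2=2\langle T,T\rangle .$$

Expand $\langle T,T\rangle$ in a null basis containing $l$. Every term with a null index has a factor of the form $T(\cdot,l,\Sigma)$. What remains is the sum of the squares of the components of $T$ on $\Sigma/l$. Hence $T$ vanishes on $\Sigma$, and (8) again gives the claim.

By the claim, $\Sigma$ is tangent to a local foliation by affine hyperplanes. The Hessian vanishes on each leaf, so the polynomial $F$ is affine on each of these hyperplanes. The highest homogeneous part of $F$ has degree at least two, so it vanishes on every $\Sigma(u)$. A nonzero polynomial vanishes on only finitely many hyperplanes. Thus $\Sigma$ is constant.

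*Step 2: the direction of $v$ is constant.* The form $\ell$ determines the direction of $v$ modulo $\xi$. By Step 1, the derivative of $v$ along $[\xi,u]$ lies in the span of $v$ and $\xi$. This derivative is quadratic in $\xi$, so

$$\partial_{[\xi,u]}v\equiv\beta(\xi,u)\,\xi\pmod v,$$

where $\beta$ is linear in $\xi$ and in $u$. The form $\beta$ vanishes on $u=\xi\odot w$. By Step 2 of Lemma 3 it is zero.

The tensors $[\xi,u]$ span $\mathcal R$, so $v$ has a constant direction. By equivariance this direction is Lorentz invariant, which is impossible. **QED**

### D. Proof of Proposition 1

*(i)* Let $\sigma(\xi)$ and $\theta(\xi)$ be the principal symbols of $P$ and $\Theta$. They have degrees two and one, and

$$\sigma(\xi)(\xi\odot w)=0,\qquad \theta(\xi)(\xi\odot w)=\tau(\xi,\xi)\,w. \tag{9}$$

The symbol $\sigma$ is symmetric. At small curvature it is close to Einstein's symbol, so for generic $\xi$ its kernel consists exactly of the tensors $\xi\odot w$.

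Choose $dt$ to be such a covector, with $\tau^{00}\not\equiv0$. Then $Q$ is in Cauchy–Kovalevskaya form and $\nu(Q)=d(d-1)+d$. Lemma 1(a) gives $\nu(P,\Theta)\ge d(d-1)$.

For the opposite inequality, consider a polynomial relation $q\sigma+z\theta=0$. By (9), $z=0$. Then $q=\xi\odot w$, and $w$ is polynomial by (F). The Hilbert function of the symbol module is therefore

$$M{d\brack n}-M{d\brack n-2}-d{d\brack n-1}+d{d\brack n-3}\asymp d(d-1){d-1\brack n}.$$

It bounds from above the number of free coefficients of order $n$. Thus $\nu(P,\Theta)=d(d-1)$, and $N_{DF}=d(d-3)$.

*(ii)* Consider the metrics

$$g=\varepsilon^{k-2}\big(\eta+\varepsilon^{k-1}h\big). \tag{10}$$

In an orthonormal frame their curvature is $\varepsilon X(h)+O(\varepsilon^2)$, and each pair of covariant derivatives contributes a factor $\varepsilon^{2-k}$. The terms of the field equations then have the following sizes.

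- The Einstein term is of order $\varepsilon$.
- The terms algebraic in curvature that come from $\varphi_j$ are of order $\varepsilon^j$. For $j<k$ there are no other terms.
- For $j\ge k$, the term $\nabla\nabla D\varphi_j$ is of order $\varepsilon^{1+j-k}$.

After division by a constant we therefore have $\mathcal E=\mathcal E_0(h)+O(\varepsilon)$. Here $\mathcal E_0$ is the Euler–Lagrange expression of

$$\chi L_{FP}(h)+\varphi(X(h)), \tag{11}$$

and $L_{FP}$ is the Fierz–Pauli Lagrangian.

For $h=h(t)$, this Lagrangian involves only $h_{ij}$, and $L_{FP}=\frac14\langle\dot h,\dot h\rangle$. Suppose that the background curvature depends only on $t$, and delete the spatial derivatives in the linearization of $\mathcal E_0^{ij}$. The result is

$$\big(2\chi-\partial_t^2A_X\big)\,\partial_t^2h_{ij}=0 . \tag{12}$$

Let $\mu_s$ be the total order of (12). By (9), if $\tau^{00}\ne0$, the remaining rows $\Theta^b$ are first-order equations for $h_{0a}$. So the ordinary system obtained from $Q$ is block triangular, of order $\mu_s+d$. Parts (c), (b) and (a) of Lemma 1 show in turn that $g$ is regular and that

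$$N_{DF}(g)\ge\mu_s+d-3d=\mu_s-2d. \tag{13}$$

By Lemma 4 we can choose $X$ such that $A_X(dt)$ has $\rho\ge1$ nonzero eigenvalues, counted with multiplicity. We can also require that $A_X(dt)$ have rank $r$ and that $G^{00}(X)\ne0$.

On its generalized kernel, $A_X$ has rank at most two, by Step 1 of Lemma 3. Hence $\rho\ge r-2$.

Let $h$ be a quadratic polynomial with $X(h)=X$, and put $\mathcal T=\mathcal E(g)$. After rescaling, $\tau$ tends to a nonzero multiple of $G(X)$, so $\tau^{00}\neq0$. The system (12) has constant coefficients and order $\mu_s=d(d-1)+2\rho$. Thus (13) gives

$$N_{DF}\ge d(d-3)+2\rho$$

for all but countably many small $\varepsilon>0$. **QED**

For $d=4$, Einstein's equations have $S_E=12$ and $N_{DF}=4$. Every theory (2) with different equations has solutions with $S_E\ge18$ and $N_{DF}\ge6$.

These solutions are not exceptional. The tensor $X$ may be taken from a dense open set, so the source can, for example, satisfy the strict dominant energy condition. By Lemma 1(b), the bound also persists for all but countably many nearby members of any analytic one-parameter family of metrics through $g$.

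## III. Strengths $S_E(d)$ and Numbers $N_{DF}(d)$ of the Vacuum Equations

In vacuum the background can no longer be chosen freely, and the Ricci-flat solutions may not reveal the extra functions. For $\chi R+R^3$, for instance, the linearized equations on every Ricci-flat metric are exactly Einstein's. The strength is set by the largest family of solutions, so we must construct other solutions.

***Proposition 2.*** *Let $d\ge4$, and let $f$ be a polynomial of the form (2) that is not a Lovelock Lagrangian. Suppose that its lowest non-Lovelock term $\varphi=\varphi_k$ satisfies one of these conditions:*

1. *$\varphi([\xi,u])$ does not vanish identically;*
2. *up to a Lovelock scalar, $\varphi$ is a polynomial in the Weyl tensor alone or in the Ricci tensor alone;*
3. *$d$ is even and $H_X\ne0$ for some Weyl tensor $X$;*
4. *$k\le3$.*

*Then the vacuum equations have regular real formal power-series solutions, of arbitrarily small curvature, with*

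$$N_{DF}\ge d(d-3)+2 .$$

The terms of degree greater than $k$ are arbitrary. We prove three criteria and then apply them to each class. Throughout, $\xi=dt$.

### A. Construction of vacuum solutions

***Lemma 5.*** *In each of the following cases there are solutions as in Proposition 2 with $N_{DF}\ge d(d-3)+2\rho$.*

*(A) For some $X\in\mathcal W$, the matrix $A_X$ has $\rho\ge1$ nonzero eigenvalues.*

*(B) The function $F(u)=\varphi([\xi,u])$ depends only on the orthogonal projection of $u$ onto a nondegenerate subspace $\mathcal S$ of dimension $\rho\ge1$, and its Hessian on $\mathcal S$ is nondegenerate somewhere.*

*(C) For some $X\in\mathcal R$, the matrix $A_X$ is invertible. In this case $\rho=d(d-1)/2$.*

*Proof. Step 1: a solution $h_0$ of a limiting equation.* In case (A) use the scaling (10). A quadratic polynomial $h_0$ with curvature $X$ solves $\mathcal E_0=0$.

In case (B) use (10) again, with $h_0=h_{ij}(t)$ and $u=-\frac12\ddot h_0$. The components $\mathcal E_0^{0a}$ vanish identically. The other components give

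$$2\chi u=\partial_t^2\,\nabla F(u),$$

where $\nabla F$ is the gradient for the DeWitt form. On $\mathcal S$ this is a normal ordinary differential equation near a point where the Hessian is nondegenerate, so it has analytic solutions. Along them $A$ is invertible on $\mathcal S$ and zero on $\mathcal S^\perp$.

In both cases (12) has order $\mu_s=d(d-1)+2\rho$.

In case (C) let $q$ be quadratic with curvature $X$, and use instead

$$g=\varepsilon^{k}\big(\eta+\varepsilon^{k+1}(q+\varepsilon h)\big).$$

The curvature is $\varepsilon X+\varepsilon^2X(h)+O(\varepsilon^{k+2})$, and a pair of derivatives contributes $\varepsilon^{-k}$. Only $\nabla\nabla D\varphi$ survives as $\varepsilon\to0$. The limiting equation $\mathcal E_0=0$ is linear, with symbol $H_X$, and we take $h_0=0$. In place of (12) we get $A_X\partial_t^4h_{ij}=0$, of order $2d(d-1)=d(d-1)+2\rho$.

*Step 2: a solution as a series in $\varepsilon$.* Let $P_0$ be the linearization of $\mathcal E_0$ at $h_0$. It satisfies the flat Bianchi identity, and by Lemma 1(c) the corresponding square system has finite $\nu$. The proof of Lemma 2(a) uses only these two properties. So at a generic origin every conserved formal series lies in the image of $P_0$.

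Suppose that $h_0+\dots+\varepsilon^{j-1}h_{j-1}$ solves the full equations up to an error $\varepsilon^je+O(\varepsilon^{j+1})$. The exact Bianchi identity gives $\partial_ae^{ab}=0$, so we can solve $P_0h_j=-e$.

By induction we obtain an exact solution $\hat g$ with components in $\mathbb R[[x]][[\varepsilon]]$. By (13) it is regular and satisfies the stated bound.

*Step 3: a real value of $\varepsilon$.* Divide the equations by $\sqrt{|g|}$, which makes them rational in the metric. Let $\mathbb K\subset\mathbb R$ be a countable field containing the couplings. Let $B$ be the differential $\mathbb K$-algebra generated by $\varepsilon^{\pm1}$, the components of $\hat g$ and $1/\det\hat g$.

The algebra $B$ lies in a field of iterated real Laurent series. Order this field so that the $x^a$ and $\varepsilon$ are positive infinitesimals. Positivity of $\varepsilon$, Lorentzian signature and any prescribed bound on the curvature then follow from finitely many strict inequalities that hold in $B$.

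We use Tressl's structure theorem [15]: a differentially finitely generated domain over a field of characteristic zero becomes, after inverting one nonzero element, a polynomial ring in at most countably many variables over a finitely generated algebra $B_0$. We enlarge $B_0$ so that it contains the elements occurring in our inequalities.

By the Artin–Lang theorem [16], the variety of $B_0$ has a nonsingular real point satisfying the inequalities. Nearby there is a real point that is generic over $\mathbb K$. Send the polynomial variables to further algebraically independent real numbers. This gives an injective homomorphism $\iota:B\to\mathbb R$ that respects the inequalities.

The Taylor map

$$b\mapsto\sum_\alpha\iota(\partial^\alpha b)\,\frac{x^\alpha}{\alpha!}$$

is an injective differential homomorphism $B\to\mathbb R[[x]]$. It sends $\hat g$ to a real formal solution of the original equations. It preserves all ranks, and the origin is generic because $\iota$ is injective. **QED**

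### B. Lagrangians that do not vanish on the tensors $[\xi,u]$

***Lemma 6.*** *Let $F$ be a non-affine polynomial on real symmetric matrices, invariant under orthogonal conjugation. Then one of the following holds:*

- *$F$ is a function of the trace;*
- *the derivative of $F$ along $\mathbf 1$ is constant, and its Hessian is generically nondegenerate on the trace-free matrices;*
- *its Hessian is generically nondegenerate.*

*Proof.* At $u=\operatorname{diag}(\lambda_i)$ the gradient is $\operatorname{diag}(F_i)$, where $F_i=\partial F/\partial\lambda_i$. The Hessian splits into a block on the diagonal matrices and the off-diagonal eigenvalues $(F_i-F_j)/(\lambda_i-\lambda_j)$.

If $F$ is not a function of the trace, then generically $F_i\ne F_j$ for all $i\neq j$. So every vector $w$ in the kernel of the Hessian is diagonal.

Where a Hessian has constant rank, the level sets of the gradient are open pieces of affine subspaces tangent to its kernel [17]. Since $F$ is a polynomial, its gradient is constant on the whole line $u+sw$.

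If $w$ is not a multiple of $\mathbf 1$, two diagonal entries of $u+sw$ coincide for some real $s$. At that point $F_i=F_j$ by symmetry, a contradiction. So the generic kernel is $0$ or $\mathbb R\mathbf 1$. **QED**

Under condition 1, $F(u)=\varphi([\xi,u])$ is nonzero, invariant and homogeneous of degree $k\ge2$. By Lemma 6, criterion (B) applies. The space $\mathcal S$ is $\mathbb R\mathbf 1$, the trace-free matrices, or all symmetric matrices. The resulting lower bounds for $N_{DF}$ are, respectively,

$$(d-1)(d-2),\qquad 2[(d-1)^2-2],\qquad 2d(d-2).$$

These are the three values found in [3] for quadratic theories, and they now hold as bounds in every degree. For $d=4$ they are $6$, $14$ and $16$.

### C. Weyl polynomials and even dimensions

Suppose that $\varphi$ depends only on the Weyl tensor, up to a Lovelock scalar. Then $H_X$ depends only on the Weyl part of $X$, and Lemma 4 gives criterion (A).

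Under condition 3, suppose that (A) fails. Lemma 3 with $\mathcal U=\mathcal W$ gives a nonzero equivariant polynomial vector $v(X)$. Its equivariance extends to the connected complex orthogonal group, which for even $d$ contains $-1$. This element fixes $X$ and reverses $v$. So $v=0$, a contradiction.

### D. Ricci polynomials

Up to a Lovelock scalar, which affects neither $H$ nor $\varphi([\xi,u])$, let $\varphi$ be a nonzero polynomial in the Einstein tensor. It is then a symmetric polynomial in the eigenvalues of that tensor. The Einstein tensors of the $[\xi,u]$ are all the spatial symmetric tensors. So either condition 1 holds, or $\varphi$ is divisible by the determinant of the Einstein tensor.

In the second case, fix a generic value of $G^0{}_0$ and put $G^0{}_i=0$. Then $\varphi$ is a nonzero invariant polynomial of the spatial block, and it vanishes on all singular matrices.

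Such a polynomial is not a function of the trace. Nor is it affine along $\mathbf 1$, because a generic line in that direction contains $d-1\ge3$ singular matrices. By Lemma 6 its Hessian is generically nondegenerate. Thus criterion (C) applies, and $N_{DF}\ge2d(d-2)$.

### E. Quadratic and cubic Lagrangians

If $k=2$, then $\varphi([\xi,u])=\frac12H(\xi;u)\not\equiv0$, and condition 1 holds.

Let $k=3$, so that $H_X$ is linear in $X$. Suppose first that $H$ does not vanish on $\mathcal W$. Then (A) holds. Otherwise the vector $v$ of Lemma 3 would be constant, since $v\otimes v$ has degree at most one, and there is no nonzero invariant vector.

Suppose next that $H$ vanishes on $\mathcal W$, so that it depends only on $G(X)$. If condition 1 fails, $H$ vanishes whenever $G(X)$ is spatial. Spatial inversion excludes a term in $G_{0i}$. Hence

$$H_X(\xi;u)=G(X)(\xi,\xi)\,H_0(\xi;u),\qquad H_0\ne0 .$$

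The first factor is an arbitrary quadratic form in $\xi$, so $H_0$ is a polynomial of degree two in $\xi$.

For unit $\xi$, rotation invariance gives $H_0=\alpha\operatorname{tr}u^2+\beta(\operatorname{tr}u)^2$. The homogeneous extension of this expression contains the term $-(\alpha+\beta)\,u(\xi,\xi)^2/\xi^2$, and it is polynomial only if $\beta=-\alpha$. So $H_0=\alpha\langle u,u\rangle$ with $\alpha\ne0$, and (C) applies.

This completes the proof of Proposition 2. **QED**

## IV. Conclusions

1. Among all analytic theories (2) with a given source, in every dimension $d\ge4$, the Lovelock theories are exactly those with the strongest field equations at weak curvature. No degeneracy of the higher-derivative terms can reduce another theory to their count.
2. There is a gap. Every other theory has solutions with $N_{DF}\ge(d-1)(d-2)$ and $S_E\ge(d-1)^2(d-2)$. These are the values of $\chi R+c_0R^2$.
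3. In vacuum, the metric part of Garecki's result extends to all cubic theories, including the Einsteinian cubic and cubic quasi-topological ones, and to their polynomial completions. It also extends to the classes of arbitrary degree listed in Proposition 2.
4. We have not proved the vacuum statement for every non-Lovelock Lagrangian. The undecided polynomial cases have $k\ge4$, vanish on all tensors $[\xi,u]$, and have an everywhere singular kinetic matrix. Torsion, parity-odd terms and a cosmological constant are not treated here.
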